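\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Halphen pencils on Fano hypersurfaces of index one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{The ground field is $\mathbb{C}$. The Kodaira dimension of a variety is that of a smooth projective model.}

\begin{abstract}
We classify Halphen pencils, and all rational fibrations whose fibers are not of general type, on every hypersurface of degree $N\geqslant 4$ in $\mathbb{P}^{N}$ that is smooth or has only ordinary singular points of multiplicity at most $N-3$. The bound $N-3$ is sharp for every $N$.
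\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^{N}$ be a hypersurface of degree $N\geqslant 4$. If $X$ is smooth, then it has no rational fibrations into uniruled varieties, by \cite{IM} for $N=4$ and by \cite{dF13} in general. Fibrations with fibers of Kodaira dimension zero do exist, since hyperplane sections provide them.

\begin{definition}
A pencil on $X$ is called a \emph{Halphen pencil} if its general member is irreducible and has Kodaira dimension zero.
\end{definition}

Iskovskikh \cite{Is} noticed that special quartics carry one more kind of Halphen pencil.

\begin{example}
\label{example:Isk}
Let $X\subset\PP^4$ be a smooth quartic of the form
$$
w^{3}x+w^{2}q_{2}+wxp_{2}+q_{4}=0,
$$
where $q_i$ and $p_i$ are forms of degree $i$ in $x,y,z,t$, and $x$ does not divide $q_2$. The quadrics $\lambda x^{2}+\mu(wx+q_{2})=0$ cut out a Halphen pencil on $X$.
\end{example}

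Cheltsov and Park \cite{CP} dealt with general quartics. Cheltsov and Karzhemanov then settled the case of all smooth ones.

\begin{theorem}[\cite{CK}]
\label{theorem:CK}
The Halphen pencils on a smooth quartic threefold are the pencils of hyperplane sections and the pencils of Example~\ref{example:Isk}.
\end{theorem}

In higher dimensions, fibrations with fibers of Kodaira dimension zero are described by Cheltsov for general $X$ in \cite{Ch00a}, and for smooth $X$ with $5\leqslant N\leqslant 8$ in \cite{Ch00b}. Pukhlikov \cite{Pu11} treats general complete intersections of index one.

We give the classification for every $N$, with no generality assumption, and we allow singularities. A singular point is \emph{ordinary} if its projectivized tangent cone is smooth.

\begin{theorem}
\label{theorem:main}
Suppose that every singular point of $X$ is ordinary of multiplicity at most $N-3$. A pencil $\M$ on $X$ is a Halphen pencil if and only if
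\begin{itemize}
\item either $\M$ is a pencil of hyperplane sections,
\item or $N=4$, and $X$ and $\M$ are as in Example~\ref{example:Isk}.
\end{itemize}
\end{theorem}

For $N=4$ the hypothesis says that $X$ is smooth. This case is Theorem~\ref{theorem:CK}, which we use and do not reprove. We can also drop the restrictions on the base and on the Kodaira dimension.

\begin{theorem}
\label{theorem:fibrations}
Let $X$ be as in Theorem~\ref{theorem:main}. Let $\psi\colon X\dashrightarrow U$ be a dominant map with irreducible general fiber $F$, where $0<\dim U<\dim X$. The following are equivalent:
\begin{itemize}
\item $F$ is not of general type;
\item $\psi$ is given by a pencil from Theorem~\ref{theorem:main}, or $\psi$ factors through the projection $X\dashrightarrow\PP^2$ from a linear subspace $\Pi\subset X$ of dimension $N-3$.
\end{itemize}
\end{theorem}

If $X$ contains such a $\Pi$, then its equation is $y_0f_0+y_1f_1+y_2f_2=0$, and $X$ is singular where all $y_i$ and $f_i$ vanish. So $\Pi$ can exist only for $N\leqslant 6$, and only for $N\leqslant 5$ if $X$ is smooth. In particular, for $N\geqslant 7$ every fibration other than a pencil of hyperplane sections has fibers of general type.

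Both theorems fail for every $N$ once multiplicity $N-2$ is allowed (Example~\ref{example:involution}). One might hope to repair them by working modulo $\mathrm{Bir}(X)$. This is impossible for $N=4$: some birationally rigid nodal quartics carry a Halphen pencil whose degree cannot be made smaller than $4$ (Example~\ref{example:nodal}). We do not classify Halphen pencils in the presence of points of multiplicity $N-2$.

For $N\geqslant 5$, the theorems are deduced from the following statement on log pairs.

\begin{theorem}
\label{theorem:pairs}
Let $X$ be as in Theorem~\ref{theorem:main} with $N\geqslant 5$, and let $\M\subset|-mK_X|$ be a linear system without fixed components. Then $(X,\frac1m\M)$ is canonical. Every non-terminal center $\Sigma$ of this pair has codimension two in $X$, and $\M$ is cut out by cones whose vertex contains the linear span of $\Sigma$.
\end{theorem}

Canonicity alone is the usual criterion for birational superrigidity. Superrigidity is proved in \cite{dF13} for smooth $X$, in \cite{dF21} for nodal $X$ with $N\geqslant 6$, and in \cite{Zh19} for our singularities with $N\geqslant 251$. Fibrations depend on the borderline case of pairs that are canonical but not terminal.

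We rely on ideas from several sources. Section~\ref{section:cones} adapts Pukhlikov's cone construction \cite{Pu02} to subvarieties through singular points. The tangent space argument in Lemma~\ref{lemma:equality} is close to that of \cite{Pu11}. Comparing Nadel vanishing with a count of monomials, as in Section~\ref{section:good}, is Zhuang's method \cite{Zh18}. Multiplicity estimates on the exceptional divisor over an ordinary point, as in Section~\ref{section:singular}, also appear in \cite{Zh19}.

\section{Local lemmas}

A \emph{mobile boundary} $\Delta$ is a positive rational multiple of a linear system without fixed components. Its singularities are measured by the base ideal. We write $\Delta^2$ for the intersection cycle of two general members, scaled accordingly. A \emph{non-terminal center} is the center of an exceptional divisor $G$ with $\mathrm{ord}_G(\Delta)\geqslant a(G)$, where $a(G)$ is the discrepancy of $G$ over the variety. Inversion of adjunction is applied only to effective boundaries.

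\begin{lemma}
\label{lemma:surface}
Let $\Delta$ be a mobile boundary on a smooth surface germ $(S,p)$. Put $\nu=\mult_p(\Delta)$ and $e=\mult_p(\Delta^2)$.
\begin{enumerate}
\item If $\nu>0$, then $\mathrm{lct}_p(S,\Delta)\geqslant 1/\nu+\nu/e$.
\item Let $C_1,C_2$ be smooth curves meeting transversally at $p$, and let $0\leqslant b_1,b_2<1$. If $(S,b_1C_1+b_2C_2+\Delta)$ is not klt, then $e\geqslant 4(1-b_1)(1-b_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is the two-dimensional case of \cite[Theorem~1.5]{DP}. The second is \cite[Theorem~3.1]{Co}, applied to $(1+\eta)\Delta$ with $\eta\to 0$.
\end{proof}

Restricting to a general surface through a point, we obtain the following.

\begin{corollary}
\label{corollary:DP}
Let $\Delta$ be a mobile boundary on a smooth variety $V$, and let $\kappa>0$. If $(V,\Delta/\kappa)$ is not klt at $p$, then $\nu=\mult_p(\Delta)>\kappa$ and
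$$
\mult_p\big(\Delta^2\big)\geqslant\frac{\kappa\nu^2}{\nu-\kappa}\geqslant 4\kappa^2.
$$
The same holds with $\kappa=1$ if $p$ is a general point of a non-terminal center of $(V,\Delta)$ of codimension at least three.
\end{corollary}

Note that $\kappa\nu^2/(\nu-\kappa)$ decreases in $\nu$ for $\kappa<\nu\leqslant 2\kappa$. In the next lemma, a smooth point counts as an ordinary point of multiplicity one.

\begin{lemma}
\label{lemma:count}
Let $O$ be an ordinary point of multiplicity $\rho\leqslant k$ on a hypersurface $W$ of dimension $k\geqslant 2$. Let $v$ be a divisorial valuation with center $O$ and log discrepancy $A$. Then
$$
\dim\ \mathcal{O}_{W,O}\big/\big\{g\ :\ v(g)\geqslant A\big\}\geqslant\binom{2k-\rho}{k}.
$$
\end{lemma}

\begin{proof}
Rescale $v$ and $A$ so that $v(\mathfrak{m}_O)=1$. Put $q=k-1$. Let $f=0$ be the equation of $W$ in general linear coordinates $t,x_1,\ldots,x_q,u$ centered at $O$. Then $v(t)=1$. Also $v(\partial f/\partial u)=\rho-1$, because $O$ is ordinary. By the ramification formula, the restriction of $v$ to $\mathbb{C}[t,x_1,\ldots,x_q]$ has log discrepancy $A+\rho-1$. This number is at least $k$, so that
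$$
\tau:=A+\rho-2\geqslant q.
$$

For a polynomial $g(t,x)$ not divisible by $t$, let $\beta(g)\in\mathbb{Z}_{\geqslant 0}^q$ be the lexicographically smallest exponent in $g(0,x)$. We claim that
\begin{equation}
\label{equation:lex}
v(g)\leqslant\tau\max_i\beta_i(g).
\end{equation}
This is clear if $\beta(g)=0$. Otherwise put $c=1/\max_i\beta_i(g)$. A one-parameter subgroup degenerates $g(0,x)$ to $x^{\beta(g)}$, so the log canonical threshold of $g(0,x)$ at the origin is at least $c$. By inversion of adjunction, the divisor $\{t=0\}+c\{g=0\}$ is log canonical at the origin. Hence $1+cv(g)\leqslant\tau+1$, which is \eqref{equation:lex}.

Consider the affine functions $L_g(w)=w\cdot\beta(g)-v(g)$ on the simplex $w_i\geqslant 0$, $\sum w_i=\tau$. We have $L_{gg'}=L_g+L_{g'}$, and no $L_g$ is negative on the whole simplex. It follows that there is a point $w$ with $L_g(w)\geqslant 0$ for all $g$. Indeed, otherwise compactness and the minimax theorem would give a rational convex combination of finitely many $L_g$ that is negative everywhere. A multiple of this combination is again of the form $L_g$.

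Take the monomials $t^jx^\beta$ with $j+w\cdot\beta<A$. A non-zero linear combination of them can be written as $t^jg$, where $t^jx^{\beta(g)}$ is one of these monomials. Its value is at most $j+w\cdot\beta(g)<A$. So the monomials are independent in our quotient ring. Their number is at least
$$
\sum_{|\beta|\leqslant k-\rho}\big(A-w\cdot\beta\big)=\sum_{|\beta|\leqslant k-\rho}\Big(A-\frac{\tau|\beta|}{q}\Big)\geqslant\sum_{|\beta|\leqslant k-\rho}\big(k-\rho+1-|\beta|\big)=\binom{2k-\rho}{k}.
$$
The first equality holds by symmetry. The inequality uses $A=\tau-\rho+2$, $\tau\geqslant q$ and $|\beta|\leqslant q$.
\end{proof}

\section{Cones}
\label{section:cones}

Until Section~\ref{section:examples}, the hypersurface $X$ is as in Theorem~\ref{theorem:main}. Let $H\sim-K_X$ be its hyperplane class. By the theorems of Grothendieck and Lefschetz, we have $\mathrm{Cl}(X)=\mathbb{Z}H$. In particular, all hyperplane sections are irreducible and reduced. Let $\M\subset|mH|$ be a linear system without fixed components, and put
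$$
\Delta=\frac1m\M,\qquad Z=\Delta^2.
$$

Let $O_i$ be the singular points of $X$, and let $\rho_i$ be their multiplicities. Let $V\to X$ be the blow up of these points, with exceptional divisors $E_i$. A bar denotes the proper transform. We have $\bar\Delta\equiv H-\sum\alpha_iE_i$ for some $\alpha_i\geqslant 0$.

Put $\zeta_i=\mult_{O_i}(Z)/\rho_i$. Each $E_i$ is a smooth hypersurface of degree $\rho_i$ and dimension at least three. Its Picard group is therefore generated by the hyperplane class $h$. Comparing degrees, we get
\begin{equation}
\label{equation:classes}
\bar\Delta^2=\bar Z+\sum Z_{E_i},\qquad Z_{E_i}\equiv(\zeta_i-\alpha_i^2)h,\qquad \bar Z\equiv H^2+\sum\zeta_iE_i^2,
\end{equation}
where $Z_{E_i}$ is an effective divisor on $E_i$.

\begin{lemma}
\label{lemma:cone}
Let $k\in\{1,2\}$. Let $D$ be an effective $\mathbb{Q}$-cycle of codimension $k$ on $X$ with $\bar D\equiv H^k+(-1)^k\sum c_iE_i^k$. Let $S\subset X$ be an irreducible subvariety of dimension $k$. Put
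$$
\gamma_i=(\rho_i-1)^k\mult_{O_i}(S),\qquad\gamma=(N-1)^k\deg(S)-\sum\gamma_i.
$$
Then $\gamma\geqslant 0$ and
$$
\gamma\big(\mult_S(D)-1\big)+\sum\gamma_i(c_i-1)\leqslant 0.
$$
\end{lemma}

\begin{proof}
For $p\in\PP^N$, let $\Gamma_p$ be the divisor on $X$ cut out by the first polar with respect to $p$. Since the singular points are ordinary, the polars define a free linear system on $V$ of class $(N-1)H-\sum(\rho_i-1)E_i$. So $k$ general polars meet $S\setminus\Sing(X)$ in exactly $\gamma$ distinct points.

Let $K$ be the cone over $S$ with a general vertex $p$. Write $K\cdot X=S+R_p(S)$. The cycle $R_p(S)$ is effective of degree $(N-1)\deg(S)$. Pulling $X$ back to the $\PP^1$-bundle over $S$ formed by the rulings of $K$, we see that its support consists of
\begin{itemize}
\item the points of $S\cap\Gamma_p$,
\item the points $y\in X$ collinear with $p$ and some $x\in S\setminus\{y\}$.
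\end{itemize}
The collinear triples $(x,y,p)$ with $x\in S$, $y\in\mathrm{Supp}(D)$ and $x\ne y$ form a set of dimension at most $N+\dim S-k$. Thus, away from $\Sing(X)$, we have
\begin{equation}
\label{equation:moving}
\dim\big(R_p(S)\cap D\big)\leqslant\max\big\{\dim S-k,\ \dim(S\cap D)-1\big\}.
\end{equation}

The line through $p$ and $O_i$ meets $S$ at most in $O_i$, and it is not in the tangent cone of $X$. So the projectivized tangent cone of $K$ at $O_i$ is the cone with a general vertex over the cycle $\bar S\cdot E_i$. It meets $E_i$ properly. Hence $\overline{R_p(S)}\cdot E_i$ is obtained from $\bar S\cdot E_i$ by the same residual construction in the hypersurface $E_i$. In particular,
$$
\mult_{O_i}\big(R_p(S)\big)=(\rho_i-1)\mult_{O_i}(S).
$$
The dimension count \eqref{equation:moving}, made in $E_i$, shows that $\overline{R_p(S)}\cap\bar D\cap E_i$ is finite.

Extend $R_p$ to cycles by linearity. Apply it $k$ times to $S$, with general vertices, and call the result $R$. Then $\bar R\cap\bar D$ is finite, and $R$ passes through the $\gamma$ points of $S$ cut out by the corresponding polars. Therefore
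\begin{equation}
\label{equation:residual}
\gamma\,\mult_S(D)\leqslant\bar D\cdot\bar R=(N-1)^k\deg(S)-\sum c_i\gamma_i=\gamma-\sum\gamma_i(c_i-1).
\end{equation}
\end{proof}

The same proof works on any smooth hypersurface of degree at least two and dimension greater than $k$. There it gives Pukhlikov's bound \cite[Proposition~5]{Pu02}:
\begin{equation}
\label{equation:Pukhlikov}
\mult_S(D)\leqslant c\quad\text{if $D\equiv ch^k$ is effective and $\dim S\geqslant k$.}
\end{equation}

\begin{corollary}
\label{corollary:mult}
Let $S\subset X$ be an irreducible subvariety. If $\dim S\geqslant 2$, then $\mult_S(\Delta)\leqslant 1$ and $\mult_S(Z)\leqslant N-3$. If $\dim S\geqslant 3$, then $\mult_S(Z)\leqslant 1$.
\end{corollary}

\begin{proof}
For the first and last bounds, apply Lemma~\ref{lemma:cone} to a curve or a surface in $S$ that misses $\Sing(X)$. For the remaining bound we may assume that $S$ is a surface. If $\mult_S(Z)>N-3$, then $\zeta_i>1$ for every $O_i\in S$. This contradicts Lemma~\ref{lemma:cone}, because $\gamma+\sum\gamma_i>0$.
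\end{proof}

\section{Curves}

This section describes the non-terminal centers that contain a curve.

\begin{proposition}
\label{proposition:curves}
Let $\Sigma$ be a non-terminal center of $(X,\Delta)$ of positive dimension. Then $\Sigma$ has codimension two, $\mult_\Sigma(\Delta)=1$, and $\M$ is cut out by cones whose vertex contains the span $\langle\Sigma\rangle$.
\end{proposition}

\begin{lemma}
\label{lemma:irreducible}
Let $C\subset X$ be an irreducible curve whose span $\Lambda$ has codimension at least two in $\PP^N$. Then the projection of $X$ from $\Lambda$ has irreducible general fiber.
\end{lemma}

\begin{proof}
Suppose that $\Lambda\not\subset X$. The closure of the generic fiber is irreducible over the function field of the base. A general point of $C$ is a smooth rational point on it. So it is geometrically irreducible.

Suppose that $\Lambda\subset X$. A general fiber $D$ is a hypersurface of degree $N-1$ and dimension $\dim\Lambda$. By generic smoothness on the blow up of $X\setminus\Sing(X)$ along $\Lambda$, it is smooth outside $\Sing(X)$. This suffices unless $\Lambda$ is a line.

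If $\Lambda$ is a line, then the plane curve $D$ has $\rho_i-1$ pairwise transversal smooth branches at each $O_i\in\Lambda$. A splitting $D=D_1+D_2$ would give
$$
\deg(D_1)\deg(D_2)=\sum_{O_i\in\Lambda}\mult_{O_i}(D_1)\mult_{O_i}(D_2),\qquad \sum_{O_i\in\Lambda}\mult_{O_i}(D_j)\leqslant\deg(D_j).
$$
Then $\mult_{O_i}(D)=N-1$ for some $i$, which is false.
\end{proof}

\begin{lemma}
\label{lemma:equality}
Let $C\subset X$ be an irreducible curve with $\mult_C(\Delta)\geqslant 1$. Suppose that $\alpha_i\geqslant 1$ for every $O_i\in C$. Then $\M$ is cut out by cones whose vertex contains $\Lambda=\langle C\rangle$, and $\mult_C(\Delta)=1$.
\end{lemma}

\begin{proof}
Put $R=R_p(C)$ for a general point $p$. The count \eqref{equation:moving} shows that no component of $R$ lies in the base locus of $\M$. By \eqref{equation:residual}, a general member of $\M$ meets $R$ only at points of $C$. So every ratio $\varphi$ of two sections of $\M$ is constant on each component of $R$.

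Take general points $x\in X$ and $z\in C$. A general point $p$ on the line through $x$ and $z$ is then general in $\PP^N$. Lifting to $\mathbb{C}^{N+1}$, we parametrize $R$ near $x$ by
$$
x(t)=z(t)+s(t)p,
$$
where $z(t)$ parametrizes $C$. Let $f$ be the equation of $X$, and write $\varphi$ as a ratio of forms. The linear forms $\tau=df_x$ and $\lambda=d\varphi_x$ vanish on $x$ and on $x'$. Since $x'\equiv z'-(s'/s)z$ modulo $x$, we get
$$
\lambda(z')\tau(z)=\lambda(z)\tau(z').
$$
Now fix $x$ and vary $z$. The form $\tau$ does not vanish on $C$, since $X$ is not a cone. So $\lambda/\tau$ is constant on $C$, and $\lambda$ vanishes on $T_xX\cap\langle\Lambda,x\rangle$.

As some $\varphi$ is not constant, the subspace $\Lambda$ has codimension at least two. By Lemma~\ref{lemma:irreducible}, the map given by $\M$ factors through the projection from $\Lambda$. So this map is given by forms $G_j(y)$ with no common factor, where $y_0,y_1,\ldots$ are the linear forms defining $\Lambda$.

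Suppose that all $G_j$ vanish on a prime divisor $T\subset X$. Then $T$ is a component of their zero set in $\PP^N$, so it is a cone with vertex $\Lambda$. Hence $T$ lies in the hyperplane $T_zX$ for general $z\in C$. We may assume that this hyperplane is $y_0=0$. Hyperplane sections are irreducible and reduced, so
$$
f=y_0A+B(y)
$$
for some forms $A$ and $B$. Then $X$ is singular at a point of $\Lambda\cap\{A=0\}$. At this point either the multiplicity is $N$, or the tangent cone contains the hyperplane $y_0=0$. Both are excluded.

Thus the forms $G_j$ cut out $\M$ and have degree $m$. A general combination of them does not vanish identically on $T_zX$. So its restriction to $X$ has multiplicity exactly $m$ at $z$.
\end{proof}

\begin{lemma}
\label{lemma:alpha}
If a curve $C$ is a non-terminal center and $O_i\in C$, then $\alpha_i\geqslant 1$.
\end{lemma}

\begin{proof}
Take $p\in\bar C\cap E_i$. The minimal log discrepancy of $(V,\bar\Delta)$ at a general closed point of $\bar C$ is at most $2$. On smooth varieties, minimal log discrepancies at closed points are lower semicontinuous and satisfy precise inversion of adjunction \cite{EMY}. So $\mathrm{mld}_p(V,\bar\Delta)\leqslant 2$, and
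$$
\mathrm{mld}_p\big(E',\bar\Delta\vert_{E'}\big)\leqslant 0,
$$
where $E'$ is a general hyperplane section of $E_i$ through $p$.

The hypersurface $E'$ is smooth, and $\bar\Delta\vert_{E'}\equiv\alpha_ih$. Suppose that $\alpha_i<1$. By \eqref{equation:Pukhlikov}, the multiplier ideal $\mathcal{J}$ of $\bar\Delta\vert_{E'}$ defines a finite scheme, and this scheme contains $p$. By Nadel vanishing, $H^0(E',K_{E'}+h)$ surjects onto $\mathcal{O}_{E'}/\mathcal{J}\ne 0$. But $K_{E'}+h=(\rho_i-N+2)h$ has no sections.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:curves}]
Suppose that $\Sigma$ has codimension at least three. Then $\mult_\Sigma(\Delta)>1$ by Corollary~\ref{corollary:DP}, so $\Sigma$ is a curve by Corollary~\ref{corollary:mult}. This contradicts Lemmas~\ref{lemma:equality} and~\ref{lemma:alpha}.

So $\Sigma$ has codimension two, and $\mult_\Sigma(\Delta)\geqslant 1$. Choose an irreducible curve in $\Sigma$ that spans $\langle\Sigma\rangle$ and misses $\Sing(X)$. For $N=4$ take $\Sigma$ itself. Lemma~\ref{lemma:equality} applies to this curve.
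\end{proof}

In particular, the pair $(X,\Delta)$ is canonical outside a finite set.

\section{Points}
\label{section:points}

From here to the end of Section~\ref{section:singular}, we assume that $N\geqslant 5$. Theorem~\ref{theorem:pairs} follows from Proposition~\ref{proposition:curves} and the next statement.

\begin{proposition}
\label{proposition:points}
No point is a non-terminal center of $(X,\Delta)$.
\end{proposition}

Suppose that a point $O$ is such a center. Put
$$
\rho=\mult_O(X),\qquad\delta=N-\rho\geqslant 3.
$$
Let $X_i$ be the section of $X$ by $i$ general hyperplanes through $O$. A hyperplane through $O$ has order at least one along every divisor with center $O$. So inversion of adjunction shows that
\begin{equation}
\label{equation:sections}
\big(X_i,\Delta\vert_{X_i}\big)\ \text{is not klt at $O$ for $1\leqslant i\leqslant\delta-2$.}
\end{equation}

We call $O$ \emph{good} if $\delta\geqslant 7$, and \emph{bad} otherwise. The next three sections exclude good points, bad smooth points and bad singular points.

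\section{Good points}
\label{section:good}

Keep the notation of Section~\ref{section:points}, and suppose that $\delta\geqslant 7$. Put $W=X_2$ and $k=\dim W=N-3\geqslant 5$. Then $K_W\sim H\vert_W$.

Take a rational number $\lambda$ with $1\leqslant\lambda<2$. If $(X,\lambda\Delta)$ is not klt at a smooth point, then $Z$ has multiplicity greater than one there, by Corollary~\ref{corollary:DP}. By Corollary~\ref{corollary:mult}, such points form a set of dimension at most two. So $(W,\lambda\Delta\vert_W)$ is klt outside a finite set. Let $\mathcal{J}$ be its multiplier ideal. Nadel vanishing for $K_W+2H$ gives
$$
\dim\mathcal{O}_{W,O}/\mathcal{J}\leqslant h^0\big(\mathcal{O}_W(3)\big)=\binom{k+4}{3}.
$$

By \eqref{equation:sections}, there is a divisor over $W$ with center $O$ whose valuation $v$ and log discrepancy $A$ satisfy $v(\Delta\vert_W)\geqslant A$. Every $g\in\mathcal{J}$ has $v(g)>(\lambda-1)A$. Since $v(g)$ and $A$ are integers, this gives $v(g)\geqslant A$ when $\lambda$ is close to $2$. Then Lemma~\ref{lemma:count} yields
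$$
\dim\mathcal{O}_{W,O}/\mathcal{J}\geqslant\binom{k+\delta-3}{k}\geqslant\binom{k+4}{4}>\binom{k+4}{3},
$$
a contradiction.

\section{Bad smooth points}

Now suppose that $\rho=1$ and $5\leqslant N\leqslant 7$. We use the $8n^2$-inequality, which was proposed by Cheltsov and proved in full by Pukhlikov.

\begin{theorem}[\cite{Pu08}]
\label{theorem:8n2}
Let $\mathcal{D}$ be a linear system without fixed components on a smooth germ $(X,O)$ of dimension at least four. Suppose that $(X,\frac1n\mathcal{D})$ is canonical outside $O$ but not at $O$. Let $Q$ be the intersection cycle of two general members, and let $\bar Q$ be its proper transform on the blow up of $O$. Then the exceptional divisor contains a linear subspace $B$ of codimension two such that
$$
\mult_O(Q)+\mult_B(\bar Q)>8n^2.
$$
\end{theorem}

Let $\mathcal{D}\subset|(rm+1)H|$ be spanned by the sums of $r$ members of $\M$ and a hyperplane section through $O$. Its base ideal is $\mathfrak{m}_O$ times the $r$-th power of the base ideal of $\M$. So Theorem~\ref{theorem:8n2} applies with $n=rm$. Put $Z'=Q/(rm+1)^2$. For large $r$ we get
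$$
\mult_O(Z')+\mult_B(\bar Z')>7.
$$

Let $\Lambda\subset\PP^N$ be the linear subspace of dimension $N-3$ through $O$ whose tangent directions form $B$. Write $Z'=c\Lambda+Z''$, where $\Lambda$ is not a component of $Z''$. A general hyperplane $H'$ containing $\Lambda$ contains no component of $Z''$. Thus
$$
\mult_O(Z'')+\mult_B(\bar Z'')\leqslant\mult_O\big(Z''\cdot H'\big)\leqslant N-c.
$$
It follows that $N+c>7$.

Corollary~\ref{corollary:mult}, applied to $\mathcal{D}$, gives $c\leqslant 2$ for $N=5$ and $c\leqslant 1$ for $N=6$. For $N=7$ we have $c=0$, because $X$ cannot contain $\Lambda$. In each case $N+c\leqslant 7$, a contradiction.

\section{Bad singular points}
\label{section:singular}

It remains to treat $\rho\geqslant 2$ and $3\leqslant\delta\leqslant 6$. In this section $V$ is the blow up of $O$ alone, and we omit the index in $E_i$, $\alpha_i$, $\zeta_i$. The system $|H-E|$ is free, and
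$$
K_V=-H+(\delta-1)E,\qquad\alpha^2\leqslant\zeta\leqslant N/\rho\leqslant 4.
$$
Put $\eps=\alpha-1$.

Let $B\subset E$ be an irreducible subvariety of positive dimension, and let $p\in B$ be a general point. By \eqref{equation:Pukhlikov}, we have
\begin{equation}
\label{equation:nu}
\mult_p(\bar\Delta)\leqslant\mult_p\big(\bar\Delta\vert_E\big)\leqslant\alpha.
\end{equation}
Let $L\subset\PP^N$ be the line through $O$ with direction $p$. Since $p$ is general, $L$ contains no other singular point of $X$. We will bound
$$
\Theta(B)=\alpha^2+\mult_p\big(\bar\Delta^2\big)
$$
from both sides.

\begin{lemma}
\label{lemma:locus}
Let $j\in\{1,2\}$ with $j\leqslant\delta-2$. Then the pair $(V,\bar\Delta+\max\{\alpha-j,0\}E)$ is not klt along an irreducible subvariety $B_j\subset E$ of dimension at least $\delta-1-j$. Moreover, $\eps>0$.
\end{lemma}

\begin{proof}
Put $i=\delta-1-j$. The exceptional divisor of $\bar X_i\to X_i$ has discrepancy $j$. By \eqref{equation:sections}, the restriction of our pair to $\bar X_i$ is not klt at some point of $E$. By Bertini's theorem, the non-klt locus of the pair on $V$ meets the intersection of $i$ general hyperplane sections of $E$. This gives $B_j$.

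If $\alpha\leqslant 1$, then $(V,\bar\Delta)$ is not klt along $B_1$. This contradicts \eqref{equation:nu} and Corollary~\ref{corollary:DP}.
\end{proof}

\begin{lemma}
\label{lemma:upper}
We have $\Theta(B)\leqslant 2N-\rho-2$. If $\dim B\geqslant 2$, then $\Theta(B)\leqslant 2+2\delta/3$.
\end{lemma}

\begin{proof}
Put $c=\mult_L(Z)$. Intersect $\bar Z$ with $N-4$ general members of $|H-E|$ through $p$. They come from general hyperplanes containing $L$. The result is an effective one-cycle $c\bar L+C$, where $\bar L$ is not a component of $C$. A further general member through $p$ contains no component of $C$, so
$$
\mult_p(\bar Z)\leqslant c+(H-E)\cdot C=c+N-\rho\zeta.
$$
By \eqref{equation:classes} and \eqref{equation:Pukhlikov}, we have $\mult_p(Z_E)\leqslant\zeta-\alpha^2$. Hence
\begin{equation}
\label{equation:theta}
\Theta(B)\leqslant c+N-(\rho-1)\zeta.
\end{equation}
The number $c$ is the multiplicity of $Z$ along the cone over $B$ with vertex $O$, which has dimension $\dim B+1$. So $c\leqslant N-3$ by Corollary~\ref{corollary:mult}. Since $\zeta\geqslant\alpha^2>1$, the first bound follows.

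Suppose that $\dim B\geqslant 2$. Then $c\leqslant 1$. Also $\bar Z\cdot E\equiv\zeta h^2$ on $E$, so $\mult_p(\bar Z)\leqslant\zeta$ by \eqref{equation:Pukhlikov}. Thus $\Theta(B)\leqslant 2\zeta$. Together with \eqref{equation:theta}, this gives
$$
\Theta(B)\leqslant\frac{2(N+1)}{\rho+1}=2+\frac{2\delta}{\rho+1}\leqslant 2+\frac{2\delta}{3}.
$$
\end{proof}

\begin{lemma}
\label{lemma:lower}
If $\eps\leqslant 1/2$, then $\Theta(B_1)\geqslant\alpha^2/\eps$.
\end{lemma}

\begin{proof}
Let $p\in B_1$ be general. By \eqref{equation:nu} and inversion of adjunction, $(V,E+\bar\Delta/\alpha)$ is log canonical at $p$. Put $\kappa=\alpha(1-\eps)$. Then
$$
\bar\Delta+\eps E=\eps\big(E+\bar\Delta/\alpha\big)+(1-\eps)\bar\Delta/\kappa.
$$
So $(V,\bar\Delta/\kappa)$ is not klt at $p$. Since $\mult_p(\bar\Delta)\leqslant\alpha\leqslant 2\kappa$, Corollary~\ref{corollary:DP} gives
$$
\mult_p\big(\bar\Delta^2\big)\geqslant\frac{\kappa\alpha^2}{\alpha-\kappa}=\frac{\alpha^2}{\eps}-\alpha^2.
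$$
\end{proof}

\begin{lemma}
\label{lemma:line}
Suppose that $(V,\bar\Delta+\theta E)$ is not klt along $B$, where $0\leqslant\theta<1$. Then there is $b\geqslant 0$ such that
$$
\delta(1-b^2)+2b\eps-\rho\eps(2+\eps)\geqslant 4(1-\theta)(1-b).
$$
\end{lemma}

\begin{proof}
Let $S$ be the intersection of $N-3$ general members of $|H-E|$ through $p$. This surface is smooth and transversal to $E$ at $p$. The restriction of our pair to $S$ is not klt at $p$. We have
$$
\big(\bar\Delta\vert_S\big)^2=N-\rho\alpha^2=\delta-\rho\eps(2+\eps),
$$
and the only possible fixed curve of $\bar\Delta\vert_S$ is $\bar L$. If $L\not\subset X$, then Lemma~\ref{lemma:surface}(2) gives the claim with $b=0$.

Suppose that $L\subset X$. The conormal bundle of $\bar L$ in $V$ has rank $N-2$, and it is generated by the members of $|H-E|$ through $p$. So $N-3$ general ones are independent at every point of $\bar L$, and $S$ is smooth along $\bar L$. We have $K_S\cdot\bar L=K_V\cdot\bar L=\delta-2$, whence $\bar L^2=-\delta$ on $S$. Also $\bar\Delta\cdot\bar L=-\eps$.

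Write $\bar\Delta\vert_S=b\bar L+\Delta'$ with $\Delta'$ mobile. The left hand side of the required inequality equals $(\Delta')^2\geqslant 0$. This settles the case $b\geqslant 1$. For $b<1$, apply Lemma~\ref{lemma:surface}(2) to the curves $E\cap S$ and $\bar L$.
\end{proof}

We now go through the values of $\delta$.

\emph{Suppose that $\delta\in\{5,6\}$.} Then $\dim B_2\geqslant 2$, and $(V,\bar\Delta)$ is not klt along $B_2$, because $\alpha\leqslant 2$. By \eqref{equation:nu} and Corollary~\ref{corollary:DP}, we get
$$
\Theta(B_2)\geqslant\alpha^2+\frac{\alpha^2}{\alpha-1}=\frac{\alpha^3}{\alpha-1}\geqslant\frac{27}{4}.
$$
But $\Theta(B_2)\leqslant 6$ by Lemma~\ref{lemma:upper}.

\emph{Suppose that $\delta=4$.} Lemma~\ref{lemma:line} for $B_2$ and $\theta=0$ gives
$$
\rho\eps(2+\eps)\leqslant(4+2\eps)b-4b^2\leqslant(2+\eps)^2/4.
$$
So $\eps\leqslant 2/7$, and $\Theta(B_1)\geqslant 81/14$ by Lemma~\ref{lemma:lower}. But $\dim B_1\geqslant 2$, so $\Theta(B_1)\leqslant 14/3$ by Lemma~\ref{lemma:upper}.

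\emph{Suppose that $\delta=3$.} Then $\alpha^2\leqslant 5/2$, so $\eps<1$. Lemma~\ref{lemma:line} for $B_1$ and $\theta=\eps$ gives
$$
\rho\eps(2+\eps)\leqslant 4\eps-1+(4-2\eps)b-3b^2\leqslant 4\eps-1+\frac{(2-\eps)^2}{3}=\frac{\alpha^2}{3}+2\eps.
$$
Thus $\alpha^2/\eps>6(\rho-1)\geqslant 6$. This forces $\eps<1/2$, since $(1+\eps)^2/\eps\leqslant 9/2$ for $1/2\leqslant\eps\leqslant 1$. Lemmas~\ref{lemma:upper} and~\ref{lemma:lower} now give
$$
6(\rho-1)<\Theta(B_1)\leqslant\rho+4,
$$
which is impossible for $\rho\geqslant 2$.

This proves Proposition~\ref{proposition:points}, and with it Theorem~\ref{theorem:pairs}.

\section{Pencils}

Let $\psi\colon X\dashrightarrow U$ be as in Theorem~\ref{theorem:fibrations}. Let $\M\subset|mH|$ be the proper transform of a very ample linear system on $U$. If $\psi$ is given by a pencil, we take this pencil for $\M$. Choose a resolution $\sigma\colon Y\to X$ on which the proper transform $\M_Y$ is free, and regard $F$ as a general fiber of $Y\to U$. For every rational $\eta$ we have
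\begin{equation}
\label{equation:NF}
K_Y+\frac{1+\eta}{m}\M_Y\sim_{\mathbb{Q}}\eta\,\sigma^*H+\sum_G\Big(a(G)-(1+\eta)\,\mathrm{ord}_G(\Delta)\Big)G,
\end{equation}
where $G$ runs over the $\sigma$-exceptional divisors. The left hand side restricts to $K_F$ on $F$. Taking a small $\eta>0$, we see that $F$ is of general type if $(X,\Delta)$ is terminal.

\begin{proof}[Proof of Theorem~\ref{theorem:fibrations}]
A hyperplane section of $X$ is a hypersurface of degree $N$ in $\PP^{N-1}$. A general fiber of the projection from $\Pi$ is a hypersurface of degree $N-1$ in $\PP^{N-2}$. Both have Kodaira dimension at most zero. So the second condition implies the first, by easy addition.

Suppose that $F$ is not of general type. Then $(X,\Delta)$ has a non-terminal center $\Sigma$. If $\dim\Sigma>0$, then $\psi$ factors through the projection from $\langle\Sigma\rangle$, by Proposition~\ref{proposition:curves}. Either $\Sigma$ is a linear subspace of dimension $N-3$, or $\dim\langle\Sigma\rangle=N-2$. In the latter case $\psi$ is given by a pencil of hyperplane sections, because $F$ is irreducible.

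If $\Sigma$ is a point, then $N=4$ by Proposition~\ref{proposition:points}. Corollary~\ref{corollary:DP} gives $\mult_\Sigma(Z)\geqslant 4=\deg(Z)$. So $Z$ consists of lines through $\Sigma$. These lines do not cover $X$, hence $\dim U=1$. By \cite{IM}, the surface $F$ is not uniruled. If it has Kodaira dimension zero, then Theorem~\ref{theorem:CK} applies. Otherwise its Kodaira dimension is one, and $\psi$ factors through the relative Iitaka fibration. This is a fibration into curves of genus one over a surface. By the cases already treated, it is the projection from a line in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We may assume that $N\geqslant 5$. Theorem~\ref{theorem:pairs} and \eqref{equation:NF} with $\eta=0$ show that $F$ always has non-negative Kodaira dimension. Hence every pencil of hyperplane sections is a Halphen pencil.

Let $\M$ be a Halphen pencil with $m\geqslant 2$. By Theorem~\ref{theorem:pairs}, the hypersurface $X$ contains a linear subspace $\Pi$ of dimension $N-3$, and $\M$ is cut out by cones with vertex $\Pi$. They are the cones over a pencil $\mathcal{P}$ of plane curves of degree $m$. A general curve in $\mathcal{P}$ is irreducible, so $\mult_q(\mathcal{P})<m$ for every $q\in\PP^2$.

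Let $X^+$ be the blow up of $X\setminus\Sing(X)$ along $\Pi$, with exceptional divisor $G_\Pi$. Let $\pi\colon X^+\to\PP^2$ be the projection. The crepant pull back of $\Delta$ is $\Delta^+=\frac1m\pi^*\mathcal{P}$. We claim that $a(G)>\mathrm{ord}_G(\Delta)$ for every exceptional divisor $G\ne G_\Pi$.

Suppose that this fails for some $G$. By Theorem~\ref{theorem:pairs}, its center on $X$ has codimension two. So does its center $\Sigma^+$ on $X^+$. Then $\mult_{\Sigma^+}(\Delta^+)\geqslant 1$, and $\pi(\Sigma^+)$ is a point $q$.

A hyperplane section of $X$ has singular locus of dimension at most one, since $X$ has isolated singularities. So it is smooth at the general point of any subvariety of dimension $N-3$. It follows that the pull back of \emph{every} line through $q$ has multiplicity one along $\Sigma^+$. Binary forms split into linear factors, so the valuation $\mult_{\Sigma^+}$ restricts to $\mult_q$ on $\PP^2$. Thus $\mult_{\Sigma^+}(\Delta^+)=\mult_q(\mathcal{P})/m<1$. This proves the claim.

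Choose $Y$ so that it contains $G_\Pi$ and $\pi$ is a morphism on it. Then $\sigma^*H-\pi^*\mathcal{O}_{\PP^2}(1)-G_\Pi$ is effective. By the claim and \eqref{equation:NF}, the class
$$
K_F-\eta\,\pi^*\mathcal{O}_{\PP^2}(1)\big\vert_F
$$
is $\mathbb{Q}$-effective for small $\eta>0$. As $\pi(F)$ is a curve, $F$ has positive Kodaira dimension. This contradicts the choice of $\M$.
\end{proof}

\section{Examples}
\label{section:examples}

We finish by showing what happens in multiplicity $N-2$.

\begin{example}
\label{example:involution}
Let $N\geqslant 4$, and let $X$ be given by $u^2f_{N-2}+uf_{N-1}+f_N=0$, where the $f_i$ are general forms of degree $i$ in $y_1,\ldots,y_N$. Its only singular point is ordinary of multiplicity $N-2$. The pencil spanned by $u$ and $y_1$ has smooth general member, so it is a Halphen pencil. The birational involution $u\mapsto-u-f_{N-1}/f_{N-2}$ takes it to the Halphen pencil
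$$
\lambda\big(uf_{N-2}+f_{N-1}\big)+\mu y_1f_{N-2}=0,
$$
which has degree $N-1\geqslant 3$ and no fixed components.
\end{example}

\begin{example}
\label{example:nodal}
Let $q,c,g$ be general quadratic forms in $x,y,z,t$, and let $l$ be a general linear form in these variables. Consider the quartic $X\subset\PP^4$ and the pencil $\M$ given by
$$
X\colon\ w(w+l)q+c^2+x^2g=0,\qquad\qquad\M\colon\ w^2q=\lambda x^4.
$$
Let $T\subset X$ be the surface $x=0$. By Bertini's theorem, $X$ and $T$ have the same $11$ singular points, all lying in $x=c=0$. They are
\begin{itemize}
\item the point $O$ given by $x=y=z=t=0$,
\item four points with $w=q=0$ and four points with $w+l=q=0$,
\item two points with $w=l=0$.
\end{itemize}
The local equations show that these are ordinary double points of both $X$ and $T$.

Each point is separated from the other ten by a cubic. For $O$ take $w^2(w+l)$. For the next eight points take $w+l$ or $w$ times a suitable quadratic form in $y,z,t$. For the last two take $q$ times a linear form. So the nodes impose independent conditions on cubics. Hence $X$ is factorial by \cite{Cy}, and birationally rigid by \cite{Me}.

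On a member of $\M$, put $u=x^2/w$ and $s=c/x$. This identifies its open subset $x\ne 0$ with the open subset $xu\ne 0$ of the surface
$$
q=\lambda u^2,\qquad c=xs,\qquad g+s^2+\lambda(x^2+lu)=0
$$
in $\PP^5$. For $\lambda\ne 0$, this surface misses the line $x=y=z=t=0$. Varying $q,c,g$, we see that it is a smooth intersection of three quadrics for general $\lambda$. So it is a K3 surface, and $\M$ is a Halphen pencil.

The Cartier divisor $T$ has Du Val singularities, so $\mathrm{ord}_G(T)\leqslant a(G)$ for every exceptional divisor $G$. As $4T\in\M$, the pair $(X,\frac14\M)$ is canonical. Thus $K_Y+\frac14\M_Y$ is $\mathbb{Q}$-effective on every resolution $Y$ of $X$. Suppose that a birational automorphism takes $\M$ to a pencil in $|m'H|$. Pushing forward from a resolution of this automorphism, we find that $(m'/4-1)H$ is $\mathbb{Q}$-effective. Therefore $m'\geqslant 4$.
\end{example}

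\end{document}
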